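\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{\textbf{A Short Proof of the Exact Asymptotic for the Square Variation of Partial Sum Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_i\}$ be i.i.d.\ random variables with mean zero and variance $\sigma^2$. A.~Lewko and M.~Lewko proved that the maximum of $\sum_{J\in\pi}|\sum_{i\in J}X_i|^2$, over all partitions $\pi$ of $\{1,\dots,N\}$ into intervals, is almost surely asymptotic to $2\sigma^2N\ln\ln N$, provided that $\E[|X_i|^{2+\delta}]<\infty$ for some $\delta>0$. We give a short proof based on a reflected random walk and a covering lemma. The only results quoted are the strong law of large numbers, the central limit theorem and the first Borel--Cantelli lemma. The proof needs only finite variance, so it also answers their question of whether the extra moment condition can be removed.
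\end{abstract}

\section{Introduction}

Let $\{X_i\}$ be independent, identically distributed random variables with mean zero and variance $\sigma^2\in(0,\infty)$. By the strong law of large numbers, their partial sums are almost surely $o(N)$. The largest fluctuations are described by the law of the iterated logarithm of Hartman and Wintner \cite{HW}:
\[
\limsup_{N\to\infty}\frac{|X_1+\cdots+X_N|^2}{N\ln\ln N}=2\sigma^2\quad\text{a.s.}
\]
Now suppose we may cut $[N]=\{1,\dots,N\}$ into intervals in any way we like, and add up the squared sums over the pieces. The optimal value has the same order and the same constant, and the upper limit becomes a limit. Write $\mathcal P_N$ for the set of partitions of $[N]$ into intervals.

\begin{theorem}\label{thm:main}
If $\{X_i\}$ are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$, then almost surely
\[
\max_{\pi\in\mathcal P_N}\sum_{J\in\pi}\Big|\sum_{i\in J}X_i\Big|^2\sim 2\sigma^2N\ln\ln N .
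\]
\end{theorem}

Under the additional hypothesis $\E[|X_i|^{2+\delta}]<\infty$ for some $\delta>0$, this is the main theorem of Lewko and Lewko \cite{LL}. Our aim is to give a simpler proof, and that hypothesis turns out to play no part in it. Finite variance cannot be dispensed with: without it, the upper limit in the law of the iterated logarithm is already infinite \cite{S}.

\subsection{Previous Work}

Taylor \cite{T} found the exact variation of Brownian paths. For partial sums with a moment of order $2+\delta$, Qian \cite{Q} showed that $N\ln\ln N$ is the correct order in probability. Lewko and Lewko \cite{LL} obtained the constant and almost sure convergence. For finite variance alone they proved convergence in probability, and left the almost sure statement open. We know of no other proof of their theorem.

The upper bound in \cite{LL} follows Taylor in sorting intervals into three classes. The exceptional classes are handled with two systems of shifted grids, a truncation, and the inequalities of Doob, Etemadi, Rosenthal, Berry--Esseen and Bernstein. Here all of this is replaced by one bound on an expectation (Lemma \ref{lem:reflect}) and a maximal inequality. Our lower bound keeps the outline of \cite{LL} and \cite{T}: most points begin an interval with large variation, and such intervals can be selected greedily. We avoid their truncation, their appeal to the upper bound and their auxiliary family of intervals, and the greedy selection is the same one that proves the maximal inequality.

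Several ingredients are borrowed, although each is proved below. Lemma \ref{lem:exp} is due to Delyon \cite{D}. The quantity in Lemma \ref{lem:reflect} is the upward truncated variation studied by {\L}ochowski \cite{Lo}. The link between truncated variation and two-sided reflection appears in Mi{\l}o\'s \cite{M}, and estimating a reflected walk through the drift of a test function is a standard device in queueing theory. Corollary \ref{cor:max} is a form of the maximal inequality of Akcoglu and Krengel \cite{AK}, proved by a covering argument familiar from ergodic theory. The use of the central limit theorem on blocks in (\ref{eq:blocks}) comes from de Acosta \cite{dA}. Our contribution is to reduce the square variation to these tools.

\subsection{Notation}

By scaling, we assume from now on that $\sigma=1$. An interval is a set $I=(u,v]=\{u+1,\dots,v\}$ with integers $0\le u<v$, and $\mathcal P_I$ is the set of its partitions into intervals. We put
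\[
S_I:=\sum_{i\in I}X_i,\qquad S_n:=S_{[n]},\qquad V_I:=\max_{\pi\in\mathcal P_I}\sum_{J\in\pi}S_J^2 .
\]
For any other sequence, such as $\{\xi_i\}$, we write $\xi_I:=\sum_{i\in I}\xi_i$. Also $y_+:=\max(y,0)$. Implied constants may depend on $\epsilon$ and on the law of $X_1$.

A family $F=(F_I)$ of nonnegative random variables indexed by intervals is \emph{superadditive} if $F_I\ge F_{I_1}+\dots+F_{I_s}$ whenever $I_1,\dots,I_s$ are disjoint subintervals of $I$. It is \emph{stationary} if the joint law of $(F_{I+j})_I$ is the same for all integers $j\ge0$. The family $V$ has both properties. Indeed, partitions of disjoint subintervals of $I$ can be completed to a partition of $I$ by adding singletons, and these contribute nonnegative terms.

\section{The Upper Bound}

This section is devoted to the first half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
For every $0<\epsilon<1$,
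\[
\limsup_{N\to\infty}\frac{V_{[N]}}{N\ln\ln N}\le\frac{2}{1-\epsilon}\quad\text{a.s.}
\]
\end{theorem}

The idea is to replace $S_J^2$ by its tangent line $2aS_J-a^2$, where $a$ is a nearby point of a geometric progression. About $\ln N$ values of $a$ suffice. For each of them, we show that the total excess of the tangent line over a budget of roughly $2h$ per summand has expectation at most about $2he^{-h}N$. All the excesses together are therefore negligible once $h$ is slightly larger than $\ln\ln N$.

\subsection{The Expected Excess}

We measure the budget of an interval $J$ by $Y_J$ in place of $|J|$, where
\[
Y_i:=\frac{X_i^2+2}{3},\qquad\text{so that}\qquad \E[Y_i]=1,\quad Y_i\ge\frac23 .
\]
This choice gives an exponential estimate with no higher moments. Its short proof is in Appendix \ref{app:exp}.

\begin{lemma}[Delyon \cite{D}]\label{lem:exp}
For every real $\theta$, we have $\E[\exp(\theta X_i-\theta^2Y_i/2)]\le1$.
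\end{lemma}

The next lemma deals with all partitions at once.

\begin{lemma}\label{lem:reflect}
Let $\{\xi_i\}$ be i.i.d.\ integrable random variables with $\E[e^{\xi_i}]\le1$ and $\E[\xi_i]=-\mu$. For all $h>0$ and $N\ge1$,
\[
\E\Big[\max_{\pi\in\mathcal P_N}\sum_{J\in\pi}(\xi_J-h)_+\Big]\le\frac{\mu N}{e^h-1}.
\]
\end{lemma}

\begin{proof}
We confine the walk to $[0,h]$ and record the overflow at the top. Let $R_0:=0$, let $R_n$ be the point of $[0,h]$ nearest to $R_{n-1}+\xi_n$, and let $U_n:=(R_{n-1}+\xi_n-h)_+$. Then $\xi_n\le R_n-R_{n-1}+U_n$. Summing over $n\in J$ gives $\xi_J\le h+U_J$, so $(\xi_J-h)_+\le U_J$. Hence the maximum in the statement is at most $U_{[N]}$.

The function $f(y):=e^y-1-y$ is convex and nonnegative, with $f(0)=0$ and $f'(h)=e^h-1$. It follows that
\[
f(R_n)+(e^h-1)U_n\le f(R_{n-1}+\xi_n).
\]
Indeed, if $R_{n-1}+\xi_n<0$ the left side is zero, if $R_{n-1}+\xi_n\in[0,h]$ there is equality, and otherwise this is the tangent line inequality at $h$. Since $\xi_n$ is independent of $R_{n-1}$,
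\[
\E[f(R_{n-1}+\xi_n)]=\E[e^{R_{n-1}}]\,\E[e^{\xi_n}]-1-\E[R_{n-1}]+\mu\le\E[f(R_{n-1})]+\mu .
\]
Combining the two displays and summing over $n\le N$, we obtain
\[
\E[f(R_N)]+(e^h-1)\,\E[U_{[N]}]\le\mu N .
\]
As $f(R_N)\ge0$, the lemma follows.
\end{proof}

For $a\ne0$ and $h>0$, define the excess
\[
D^{a,h}_I:=\max_{\pi\in\mathcal P_I}\sum_{J\in\pi}\big(2aS_J-a^2-2hY_J\big)_+ .
\]

\begin{corollary}\label{cor:excess}
For all $N\ge 1$, we have $\E[D^{a,h}_{[N]}]\le 2hN/(e^h-1)$.
\end{corollary}

\begin{proof}
Put $\theta:=2h/a$ and $\xi_i:=\theta X_i-\theta^2Y_i/2$. Then
\[
2aS_J-a^2-2hY_J=\frac{a^2}{h}\,(\xi_J-h).
\]
By Lemma \ref{lem:exp}, we may apply Lemma \ref{lem:reflect} with $\mu=\theta^2/2$. Finally, $(a^2/h)\mu=2h$.
\end{proof}

\subsection{A Covering Lemma}

Let $F$ be superadditive, let $t>0$, and let $L$ be a positive integer. We call an integer $j\ge0$ a \emph{good starting point} if $F_{(j,j+m]}\ge tm$ for some $1\le m\le L$. The set of good starting points is denoted by $\mathcal G(F,t,L)$.

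\begin{lemma}\label{lem:cover}
For all $N\ge1$, we have $F_{[N+L]}\ge t\,|\mathcal G(F,t,L)\cap[0,N)|$.
\end{lemma}

\begin{proof}
Let $j_1$ be the first good starting point in $[0,N)$, and let $m_1\le L$ be a length witnessing this. Given $j_i$ and $m_i$, let $j_{i+1}$ be the first good starting point in $[j_i+m_i,N)$, with witness $m_{i+1}$. Stop when there is no such point. The sets $[j_i,j_i+m_i)$ cover all good starting points in $[0,N)$, so there are at most $\sum_i m_i$ of these. The intervals $(j_i,j_i+m_i]$ are disjoint and lie in $[N+L]$, so $F_{[N+L]}\ge t\sum_im_i$.
\end{proof}

\begin{corollary}\label{cor:max}
If $F$ is superadditive and stationary, and $\E[F_{[N]}]\le\beta N$ for all $N$, then for every $t>0$,
\[
\Prob\big[F_{[N]}\ge tN\text{ for some }N\ge1\big]\le\beta/t .
\]
\end{corollary}

\begin{proof}
Taking expectations in Lemma \ref{lem:cover} and using stationarity gives
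\[
tN\,\Prob[0\in\mathcal G(F,t,L)]\le\beta(N+L).
\]
Divide by $tN$, let $N\to\infty$, and then let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

For each integer $k\ge1$, put
\[
h_k:=(1+\epsilon)k,\qquad
A_k:=\big\{\pm(1+\epsilon)^i:\ i=0,1,2,\dots,\ \ (1+\epsilon)^i\le\exp(e^{k+1})\big\},
\]
and let $F^{(k)}_I:=\sum_{a\in A_k}D_I^{a,h_k}$. The family $F^{(k)}$ is superadditive and stationary, for the same reason as $V$. Since $|A_k|=O(e^k)$, Corollary \ref{cor:excess} gives $\E[F^{(k)}_{[N]}]\le\beta_kN$ for all $N$, with $\beta_k=O(ke^{-\epsilon k})$. The $\beta_k$ are summable. By Corollary \ref{cor:max} with $t=1$ and the Borel--Cantelli lemma, almost surely for all large $k$,
\begin{equation}\label{eq:small}
F^{(k)}_{[N]}<N\qquad\text{for every }N\ge1 .
\end{equation}
By the strong law, almost surely $Y_{[N]}\sim N$ and $\max_{n\le N}|S_n|=o(N)$. Fix an outcome for which these three statements hold. Take $N$ large and $k:=\lfloor\ln\ln N\rfloor$. Then every interval $J\subseteq[N]$ satisfies $|S_J|\le N<\exp(e^{k+1})$. We claim that
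\begin{equation}\label{eq:tangent}
(1-\epsilon^2)S_J^2\le2h_kY_J+\sum_{a\in A_k}\big(2aS_J-a^2-2h_kY_J\big)_+ .
\end{equation}
If $|S_J|<1$, this holds because $2h_kY_J\ge4/3$. Otherwise there is an $a\in A_k$ with the same sign as $S_J$ and with $|a|\le|S_J|<(1+\epsilon)|a|$. For this $a$ we have $|S_J-a|\le\epsilon|S_J|$, and therefore
\[
(1-\epsilon^2)S_J^2\le S_J^2-(S_J-a)^2=2aS_J-a^2,
\]
which implies (\ref{eq:tangent}).

Sum (\ref{eq:tangent}) over an optimal partition of $[N]$ and use (\ref{eq:small}):
\[
(1-\epsilon^2)V_{[N]}\le2h_kY_{[N]}+F^{(k)}_{[N]}\le\big(2(1+\epsilon)+o(1)\big)N\ln\ln N .
\]
Dividing by $1-\epsilon^2$ proves Theorem \ref{thm:upper}. \qed

\section{The Lower Bound}

It remains to establish the matching estimate from below.

\begin{theorem}\label{thm:lower}
For every $0<\epsilon<1/3$,
\[
\liminf_{N\to\infty}\frac{V_{[N]}}{N\ln\ln N}\ge2(1-\epsilon)^2(1-3\epsilon)\quad\text{a.s.}
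\]
\end{theorem}

We will apply Lemma \ref{lem:cover} to $V$ itself, after showing that nearly all starting points are good.

A standard normal variable exceeds $x>0$ with probability at least $(2\pi)^{-1/2}e^{-(x+1)^2/2}$. We can thus fix $x$ so large that this probability is strictly greater than $p:=e^{-(1+\epsilon)x^2/2}$. By the central limit theorem, we can then fix an integer $r\ge1/\epsilon$ such that $\Prob[S_m\ge x\sqrt m]\ge p$ for all $m\ge r-1$. Suppose that $|J|=qm$ with integers $q\ge1$ and $m\ge r-1$. Split $J$ into $q$ blocks of length $m$. If every block has sum at least $x\sqrt m$, then $S_J^2\ge q^2x^2m=qx^2|J|$. By independence,
\begin{equation}\label{eq:blocks}
\Prob\big[S_J^2\ge qx^2|J|\big]\ge p^q .
\end{equation}

For integers $k$ large enough that $q_k\ge1$, define
\[
q_k:=\Big\lfloor\frac{2(1-3\epsilon)k}{x^2}\Big\rfloor,\qquad
\ell_k:=\big\lceil e^{(1-\epsilon)k}\big\rceil,\qquad
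t_k:=(1-\epsilon)q_kx^2,\qquad
L_k:=q_kr^{\ell_k},
\]
and write $\mathcal G_k:=\mathcal G(V,t_k,L_k)$.

\begin{lemma}\label{lem:good}
For each $j\ge0$, we have $\Prob[j\notin\mathcal G_k]\le\exp(-e^{\epsilon k})$.
\end{lemma}

\begin{proof}
By stationarity we may take $j=0$. Write $q=q_k$, and consider the disjoint intervals $J_i:=(qr^{i-1},qr^i]$ for $1\le i\le\ell_k$. Their lengths are $qr^{i-1}(r-1)$. By (\ref{eq:blocks}), each of the independent events $\{S_{J_i}^2\ge qx^2|J_i|\}$ has probability at least
\[
p^q\ge e^{-(1+\epsilon)(1-3\epsilon)k}\ge e^{-(1-2\epsilon)k}.
\]
If the $i$th event occurs, then
\[
V_{[qr^i]}\ge S_{J_i}^2\ge qx^2(1-1/r)\,qr^i\ge t_k\,qr^i ,
\]
so that $0\in\mathcal G_k$. Hence $\Prob[0\notin\mathcal G_k]\le(1-p^q)^{\ell_k}\le\exp(-\ell_kp^q)\le\exp(-e^{\epsilon k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $B^{(k)}_{(u,v]}$ be the number of integers in $[u,v)$ that are not in $\mathcal G_k$. This family is superadditive and stationary, and Lemma \ref{lem:good} gives $\E[B^{(k)}_{[M]}]\le\exp(-e^{\epsilon k})M$ for all $M$. By Corollary \ref{cor:max} with $t=\epsilon$ and the Borel--Cantelli lemma, almost surely for all large $k$,
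\begin{equation}\label{eq:dense}
|\mathcal G_k\cap[0,M)|\ge(1-\epsilon)M\qquad\text{for every }M\ge1 .
\end{equation}
Again take $N$ large and $k:=\lfloor\ln\ln N\rfloor$. We have $\ln L_k=O(e^{(1-\epsilon)k})=O((\ln N)^{1-\epsilon})$, so $L_k=o(N)$. Lemma \ref{lem:cover} and (\ref{eq:dense}), with $M=N-L_k$, now yield
\[
V_{[N]}\ge t_k(1-\epsilon)(N-L_k)\sim2(1-\epsilon)^2(1-3\epsilon)\,N\ln\ln N . \qedhere
\]
\end{proof}

Letting $\epsilon\to0$ along a sequence in Theorems \ref{thm:upper} and \ref{thm:lower} proves Theorem \ref{thm:main}.

\appendix

\section{Proof of Lemma \ref{lem:exp}}\label{app:exp}

The polynomial $1+y+y^2/3$ is positive on $\mathbb R$. The function $g(y):=\ln(1+y+y^2/3)-y+y^2/6$ satisfies
\[
g(0)=0,\qquad g'(y)=\frac{y^3/9}{1+y+y^2/3}.
\]
Since $g'(y)$ has the sign of $y$, we have $g\ge0$. Equivalently, $e^{y-y^2/6}\le1+y+y^2/3$ for all real $y$. Substituting $y=\theta X_i$ and taking expectations gives
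\[
\E\big[e^{\theta X_i-\theta^2Y_i/2}\big]=e^{-\theta^2/3}\,\E\big[e^{\theta X_i-\theta^2X_i^2/6}\big]\le e^{-\theta^2/3}\,(1+\theta^2/3)\le1 .
\]

\end{document}
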